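\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{ex}[defi]{Example}
\newtheorem{thmm}{Theorem}
\newtheorem{coro}[thmm]{Corollary}
\newtheorem*{set}{\underline{Setting}}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\im}{\operatorname{im}}

\title[Extension from unions of strata]{The obstruction to extending holomorphic sections from unions of strata of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a simple normal crossing divisor on a holomorphically convex K\"ahler manifold $X$, and let $F$ be a semipositive bundle, possibly a line bundle with a singular metric. We give a necessary and sufficient condition for extending sections and cohomology classes of $K_X\otimes S\otimes F$ from any union of strata of $S$. The main technical result says that the residue theorem is the only obstruction. It follows that an extension theorem of Chi holds under a one-sided curvature condition on the divisors defining the centre. We also answer a question of Chi in the negative.
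\end{abstract}
\maketitle

\section{{\bf Introduction}}
This paper determines when sections and cohomology classes of an adjoint bundle $K_X\otimes S\otimes F$ extend from a reduced union of strata of the divisor $S$. Chi \cite{chi} proved that sections extend if the curvature of $F$ dominates small multiples, of both signs, of the curvature of every component of $S$ meeting that union. We assume only that $F$ is semipositive. Unless stated otherwise,
\begin{itemize}
\item[-] $(X,\omega)$ is a connected K\"ahler manifold with a proper holomorphic map $\rho$ to a reduced Stein space $Y$;
\item[-] $S=S_1+\dots+S_m$, where the $S_j=\operatorname{div}(\sigma_j)$ are smooth, possibly disconnected hypersurfaces meeting transversally, and $h_j$ is a smooth metric on the line bundle $S_j$;
\item[-] $(F,h)$ is either {\bf (I)} a vector bundle with a smooth Nakano semipositive metric, or {\bf (II)} a line bundle with a singular metric such that $\ii\Theta_h\geqslant0$ and $h|_Z\not\equiv+\infty$ on every stratum $Z$ (defined below).
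\end{itemize}
We write $h=h_0e^{-\varphi}$ with $h_0$ smooth, and $\varphi=0$ in case (I). We put $L=K_X\otimes S\otimes F$ and view its sections as $F$-valued top forms with logarithmic poles.

\begin{defi}
(1) {\bf (Strata)} A {\it stratum} is a connected component $Z$ of some $\bigcap_{j\in J}S_j$, and we write $J_Z=J$. In particular $X$ is a stratum. Let $\sigma^Z=\prod_{j\notin J_Z}\sigma_j$ and $\partial Z=Z\cap\{\sigma^Z=0\}$. We write $Z'\prec Z$ if $Z'\subset Z$ is a stratum of codimension one in $Z$. Then $J_{Z'}=J_Z\cup\{j\}$, and we put $\sg(Z',Z)=(-1)^{\#\{i\in J_Z\,|\,i>j\}}$. Unions of strata carry the reduced structure.

(2) {\bf (Residues)} Let $J_Z=\{j_1<\dots<j_k\}$ and let $z_j$ be a local equation of $S_j$. The {\it residue} of $u=\frac{dz_{j_1}}{z_{j_1}}\wedge\dots\wedge\frac{dz_{j_k}}{z_{j_k}}\wedge u'$ is $u_Z=u'|_Z$. It depends only on the section $u|_Z$ of $L|_Z$, and has logarithmic poles along $\partial Z$.

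(3) {\bf (Tame sections)} Let $V$ be a union of strata. A local section $u$ of $L|_V$ is {\it tame} if, for each stratum $Z\subseteq V$, each point of $Z$ has a neighborhood in $Z$ on which, for some $c>1$,
\begin{equation}\label{tame}
|u_Z|^2_{h_0}\,e^{-c\varphi}\,|\sigma^Z|^{2\delta}\ \text{ is locally integrable for every }\delta>0.
\end{equation}
Tame sections form a coherent sheaf $\A_V$ (Lemma \ref{local}). We have $\A_X\subseteq L\otimes\I(h)$. If $\I(h|_Z)=\mathcal O_Z$ for all strata $Z\subseteq V$, as in case (I), then $\A_V=L|_V$.

(4) {\bf (Gysin complexes)} Let $\K_Z=K_Z\otimes F\otimes\I(h|_Z)$. For $Z'\prec Z$, let $\K_Z(Z')$ be the sheaf of tame sections $u$ of $L|_Z$ such that $u_Z$ has poles only along $Z'$. The map $u\mapsto u_{Z'}$ gives an exact sequence $0\to\K_Z\to\K_Z(Z')\to\K_{Z'}\to0$, with connecting maps
$$g_{Z',Z}:H^q(Z',\K_{Z'})\longrightarrow H^{q+1}(Z,\K_Z).$$
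The {\it Gysin complex} of $V$ is $G_V^q=\prod_{Z\subseteq V}H^q(Z,\K_Z)$, with differential $(gx)_Z=\sum_{Z'\prec Z}g_{Z',Z}x_{Z'}$. This sum is locally finite over $Y$.
\end{defi}

\begin{thmm}\label{main}
Let $W$ be a union of strata and let $q\geqslant0$.\\
{\bf (a)} The restriction map
\begin{equation}\label{res}
H^q(X,\A_X)\longrightarrow H^q(W,\A_W)
\end{equation}
is surjective if and only if the map $H^q(G_X^\bullet)\to H^q(G_W^\bullet)$ induced by projection is surjective. If $X$ is compact, these two maps are isomorphic.\\
{\bf (b)} In particular, (\ref{res}) is surjective if $g_{Z',Z}=0$ in degree $q$ whenever $Z'\subseteq W$ and $Z\not\subseteq W$. It is surjective for every $W$ if and only if all $g_{Z',Z}$ vanish in degree $q$.
\end{thmm}

The vanishing of $g_{Z',Z}$ means that classes extend from the single smooth hypersurface $Z'$ to $Z$. Thus extension in arbitrary codimension is decided in codimension one. Curvature conditions now enter only as a means of checking the criterion.

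\begin{coro}\label{curv}
Let $W$ be the union of a family $\mathcal W$ of strata, and let $J(\mathcal W)=\bigcup_{A\in\mathcal W}J_A$. Suppose that, for each $j\in J(\mathcal W)$, every point of $X$ has a neighborhood on which
$$\ii\Theta_h\geqslant c\,\ii\Theta_{h_j}\otimes\mathrm{id}_F\quad\text{in the sense of Nakano, for some }c>0.$$
{\bf (a)} The map (\ref{res}) is surjective for every $q$.\\
{\bf (b)} Allow the $S_j$ to be arbitrary effective divisors which are smooth and transversal near $W$. Require $h|_Z\not\equiv+\infty$ only for strata $Z\subseteq W$, and require $X$ to be K\"ahler only locally over $Y$. Then every tame section of $L|_W$ still extends to a section in $\Gamma(X,L\otimes\I(h))$.
\end{coro}

\begin{coro}\label{num}
Let $X$ be compact, and let $F$ be a line bundle with $\I(h|_Z)=\mathcal O_Z$ for all strata $Z$. Suppose that, whenever $Z'\prec Z$, $Z'\subseteq W$ and $Z\not\subseteq W$,
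\begin{equation}\label{psef}
c_1(F|_Z)-c\,c_1(\mathcal O_Z(Z'))\ \text{ is pseudoeffective for some }c>0.
\end{equation}
Then $H^q(X,L)\to H^q(W,L|_W)$ is surjective for all $q$. Conversely, if $F$ is globally generated and this surjectivity holds for all $W$, all $q$ and all positive powers of $F$, then (\ref{psef}) holds for all $Z'\prec Z$.
\end{coro}

Corollary \ref{curv}(b) contains \cite[Theorem 1]{chi}.\footnote{The singular case of that theorem has to be read with the hypothesis $\I(h|_Z)=\mathcal O_Z$ for the strata $Z\subseteq W$, which its proof uses \cite[Lemma 4.1]{chi}.} There $\rho$ is projective, and the curvature inequality is required for both signs of $c$ and for every $S_j$ meeting $W$.

The other extension theorems known to us in this setting also give sufficient conditions, in terms of additional positivity. Cao--Demailly--Matsumura \cite{cdm} and Zhou--Zhu \cite{zz} extend from subspaces defined by multiplier ideals. Chan \cite{chan} extends from the union of all log canonical centres of a given codimension, for compact $X$ and line bundles with neat analytic singularities. When $W$ is a divisor and $F$ is a line bundle with a smooth metric, Corollary \ref{curv}(a) follows from the injectivity theorem of Chan--Choi--Matsumura \cite{ccm1,ccm2}; see also Cao--P\u aun \cite{cp}. Qing--Sun--Zhou \cite{qsz} prove injectivity for singular metrics satisfying $\I(h)\otimes\mathcal O_Z=\I(h|_Z)$ on all strata, a condition we do not need. For trivial $F$ and compact $X$, Theorem \ref{main} is a consequence of Deligne's mixed Hodge theory \cite{del}. Like these results, ours are qualitative: we prove no $L^2$ estimate for the extension.

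Semipositivity cannot be dropped from Theorem \ref{main}. Take two transversal smooth curves $S_1,S_2$ of bidegree $(1,1)$ in $\mathbf P^1\times\mathbf P^1$, and let $F=\mathcal O(2,-1)$ and $W=S_1\cap S_2$. Then $H^1(S_j,K_{S_j}\otimes F)=0$, so the Gysin maps in (b) vanish, but $L\simeq F$ has no nonzero section.

Chi asked whether, under his curvature hypothesis, a section on $S$ extends to a section of $L\otimes\I(h)$ as soon as its restriction to each stratum $Z\subseteq S$ lies in $\I(h|_Z)$. Corollary \ref{curv} gives a positive answer for tame sections. In general the answer is negative.

\begin{ex}
Let $X=\mathbf C^3$ and $S_j=\{z_j=0\}$ for $j=1,2$, with flat metrics $h_j$. Let $F$ be trivial, and put
$$\varphi=2\log(|z_1-z_2|^2+|z_3|^2),\qquad u=(z_1+z_2)\,\frac{dz_1\wedge dz_2\wedge dz_3}{z_1z_2}\Big|_S.$$
We have $\I(h|_{S_1})=(z_2,z_3)$, $\I(h|_{S_2})=(z_1,z_3)$ and $u|_{S_1\cap S_2}=0$, so $u$ satisfies Chi's condition. An extension of $u$ has coefficient $z_1+z_2+z_1z_2b$ with $b$ holomorphic. This equals $2t+O(t^2)$ at $(t,t,0)$, so it does not lie in $\I(h)=(z_1-z_2,z_3)$. Since $u$ satisfies (\ref{tame}) with $c=1$ on each stratum in $S$, the requirement $c>1$ cannot be relaxed.
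\end{ex}

We now state the main technical result, which decides whether an individual class extends. Let $\{\cdot,\cdot\}$ be the sesquilinear pairing of $F$-valued forms given by the wedge product and $h$.

\begin{defi}
(1) {\bf (Cut-offs)} A {\it cut-off} is a function $\chi=\chi_0\circ\rho$ with $\chi_0\geqslant0$ smooth and compactly supported on $Y$.

(2) {\bf (Parallel forms)} $P^q(Z)$ is the space of holomorphic $F$-valued $(\dim Z-q)$-forms $\alpha$ on $Z$ such that
\begin{itemize}
\item[(P1)] the coefficients of $\alpha$ lie in $F\otimes\I(h|_Z)$;
\item[(P2)] the current $\{e,\alpha\}$ is $\db$-closed for every local section $e$ of $F\otimes\I(h|_Z)$;
\item[(P3)] $d(f\circ\rho)\wedge\alpha=0$ for every local holomorphic function $f$ on $Y$.
\end{itemize}
For smooth $h$, (P2) says that $D'_h\alpha=0$. By (P3), $\partial\chi\wedge\alpha=0$ for every cut-off.

(3) {\bf (Restriction)} For $\alpha\in\prod_ZP^{q+1}(Z)$ let $(r\alpha)_{Z'}=\sum_{Z\succ Z'}\sg(Z',Z)\,\alpha_Z|_{Z'}$. This form lies in $P^q(Z')$ by Proposition \ref{residue}, and the signs give $r^2=0$.
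\end{defi}

A class in $H^q(W,\A_W)$ has a Dolbeault representative $v$, locally a finite sum $\sum\theta\otimes u$ with $\theta$ a smooth $(0,q)$-form and $u$ tame. We put $v_Z=\sum\theta|_Z\wedge u_Z$.

\begin{thmm}\label{tech}
The class of $v$ lies in the image of (\ref{res}) if and only if
$$\sum_{Z\subseteq W}\int_Z\chi\,\{v_Z,(r\alpha)_Z\}=0$$
for every cut-off $\chi$ and every $\alpha\in\prod_ZP^{q+1}(Z)$ such that $(r\alpha)_Z=0$ for all $Z\not\subseteq W$.
\end{thmm}

On a compact Riemann surface, with $F$ trivial and $W=S$, this is the condition that the residues sum to zero.

In Section \ref{loc} we prove a residue formula for tame sections paired with parallel forms. It shows that $g$ and $r$ are adjoint. In Section \ref{glob} we deduce an orthogonal decomposition of the Gysin complex, valid also for noncompact $X$, and then Theorem \ref{tech}. Section \ref{app} contains the remaining proofs.

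Several ideas come from earlier work. The representation of cohomology by parallel forms is due to Takegoshi \cite{tak} and, for singular metrics, to Demailly--Peternell--Schneider \cite{dps}, Wu \cite{wu} and Qing--Zhou (see \cite[Theorem 1.7]{qsz}). The map $r$ corresponds to the harmonic residue of \cite{ccm1,ccm2,qsz}. The sheaf $\A_X$ is a variant of the analytic adjoint ideals of \cite{gue,gl,chan0}. Extension one stratum at a time is the strategy of \cite{chi}, attributed there to Demailly.

\section{{\bf Tame sections and a residue formula}}\label{loc}

\begin{set}
Local arguments take place on a unit polydisc $D$ in a stratum $Z$, with coordinates $x=(z_1,\dots,z_k,w)$ such that $\partial Z\cap D=\{s=0\}$, where $s=z_1\cdots z_k$. Let $s_i=s/z_i$. We trivialize $F$ and, after moving a smooth factor from $h_0$, assume that $\varphi$ is negative and psh on $D$. We write $u_Z=f\,dx/s$, so that (\ref{tame}) is the local integrability of $|f|^2e^{-c\varphi}|s|^{2\delta-2}$. Finally, $d\lambda$ is Lebesgue measure and
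$$d\mu_\delta=\pi^{-1}\delta\,|z_1|^{2\delta-2}\,d\lambda\qquad(0<\delta\leqslant1).$$
\end{set}

We often use H\"older's inequality in the following form. For a measure $\nu$, a function $\zeta$, and $t=c'/c\in(0,1)$,
\begin{equation}\label{holder}
\int e^{-c'\varphi}|\zeta|^{-2\eta}d\nu\leqslant\Big(\int e^{-c\varphi}|\zeta|^{2\delta}d\nu\Big)^t\Big(\int|\zeta|^{-2\kappa}d\nu\Big)^{1-t},\quad \eta=(1-t)\kappa-t\delta.
\end{equation}
The facts (A1)--(A5) cited below are stated in the Appendix.

For unions of strata $W\subseteq V$, possibly empty, let $\A_{V,W}$ be the sheaf of tame sections of $L|_V$ vanishing on $W$. Let $\Sigma(V,W)$ be the set of strata contained in $V$ but not in $W$.

\begin{lem}\label{local}
(1) Every tame section of $L|_V$ extends locally to a tame section of $L$.\\
(2) If there are no inclusions among the members of $\Sigma(V,W)$, then the residues give $\A_{V,W}\simeq\bigoplus_{Z\in\Sigma(V,W)}\K_Z$.
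\end{lem}

By (1), for $W'\subseteq W\subseteq V$ we have an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\A_{V,W}\longrightarrow\A_{V,W'}\longrightarrow\A_{W,W'}\longrightarrow0.
\end{equation}
Filtering by the dimension of strata, we see from (2) that all these sheaves are coherent, and that $\A_V=L|_V$ if the ideals $\I(h|_Z)$ are trivial. The sequence defining $g_{Z',Z}$ is (\ref{exact}) with $V=Z$, $W=\partial Z$, and $W'$ the union of the components of $\partial Z$ other than $Z'$.

\begin{proof}
(2) A section of $L|_V$ vanishing on $W$ is an arbitrary family of forms $u_Z$ without poles, $Z\in\Sigma(V,W)$. If $u_Z\in\K_Z$, then (\ref{tame}) holds by strong openness (A3). The converse is (\ref{holder}) with $d\nu=|u_Z|_{h_0}^2$, $\zeta=s$, $c'=1$, $\kappa=1/2$ and $\delta$ small.

(1) We add strata to $V$ one at a time, in order of increasing dimension. If $Z\not\subseteq V$ and $\partial Z\subseteq V$, then $V\cap Z=\partial Z$ as complex subspaces. So it suffices to extend a tame section from $\partial Z$ to a section on $Z$ satisfying (\ref{tame}). We may assume $k\geqslant1$ and treat each component of $f$ separately.

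After shrinking $D$, we are given a holomorphic function $f$ such that $|f|^2e^{-c\varphi}|s_i|^{2\delta-2}$ is integrable on $\{z_i=0\}$ for all $i$ and all $\delta\in(0,1]$. By (A1) there are holomorphic functions $f_{i,\delta}$, equal to $f$ on $\{z_i=0\}$, with
$$\int_D|f_{i,\delta}|^2e^{-c\varphi}|s|^{2\delta-2}d\lambda<\infty.$$
Shrink $D$ once more, so that all of them are holomorphic near $\overline D$.

Fix $c'\in(1,c)$ and $\kappa=1/(2k)$, and choose $\delta_0\in(0,1)$ with $\eta:=(1-t)\kappa-t\delta_0>0$. Inequality (\ref{holder}) with $d\nu=|b|^2|s|^{-2}d\lambda$ gives the following.
\begin{itemize}
\item[$(*)$] If $|b|^2e^{-c\varphi}|s|^{2\delta_0-2}$ is integrable and $|b|\leqslant C|s|^{1/k}$ on a set $E$, then $|b|^2e^{-c'\varphi}|s|^{-2-2\eta}$ is integrable on $E$.
\end{itemize}
Let $f_i=f_{i,\delta_0}$ and $E_i=\{|z_i|\leqslant2\min_l|z_l|\}$. On $E_i$ we have $|z_i|\leqslant2|s|^{1/k}$. Hence $(*)$ applies to $f_i-f_{i,\delta}$ on $E_i$ for $\delta<\delta_0$. It also applies to $f_i-f_l$ on $E_i\cap E_l$, because $f_i-f_l$ vanishes on $\{z_i=z_l=0\}$.

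On $D\setminus\{s=0\}$, choose a partition of unity $\theta_i$ with $\operatorname{supp}\theta_i\subseteq E_i$ which is the pull-back of a smooth partition of unity by the map $[s_1:\dots:s_k]$ to $\mathbf P^{k-1}$. Put $\hat f=\sum\theta_if_i$. By the first application of $(*)$, the function $|\hat f|^2e^{-c'\varphi}|s|^{2\delta-2}$ is integrable for every $\delta>0$. Let
$$\Psi_0=\eta\log\sum|s_i|^2+|x|^2,\qquad\Psi=c'\varphi+\log|s|^2+\Psi_0.$$
The forms $\db\theta_i$ are bounded with respect to $\Theta=\ii\partial\db\Psi_0$, and $\sum|s_i|^2\geqslant|s|^2$. Since $\db\hat f=\sum_{i,l}\theta_l(f_i-f_l)\db\theta_i$, the second application of $(*)$ gives $\int|\db\hat f|^2_\Theta\, e^{-\Psi}d\lambda<\infty$. By (A2) we can solve $\db v=\db\hat f$ on $D\setminus\{s=0\}$ with
$$\int|v|^2e^{-c'\varphi}|s|^{-2}d\lambda<\infty.$$
The function $\hat f-v$ is holomorphic and square integrable, so it extends to $D$. It satisfies (\ref{tame}) with $c'$ in place of $c$. Near a general point of $\{z_i=0\}$ we have $\hat f=f_i$, so $v$ is holomorphic there, and the estimate forces it to vanish on $\{z_i=0\}$. Thus $\hat f-v=f$ on $\{s=0\}$.
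\end{proof}

The next two lemmas bound the mass of tame sections and of parallel forms near $\{z_1=0\}$.

\begin{lem}\label{slice}
Let $u$ be a tame section of $L|_Z$ near $0\in D$. There are $c'\in(1,2)$ and a neighborhood $D'$ of $0$ such that, for every $\eta\in(0,1]$,
$$\limsup_{\delta\to0}\int_{D'}|f|^2e^{-c'\varphi}|s_1|^{2\eta-2}d\mu_\delta<\infty.$$
\end{lem}

\begin{proof}
Shrink $D$ so that the integrals in (\ref{tame}) converge on $D$ and on $\{z_1=0\}$ for some $c\in(1,2)$. Take $c'\in(1,c)$ and $D'\Subset D$. Let $d\lambda_\eta=|s_1|^{2\eta-2}d\lambda$, and define $\delta_0$ by $t\delta_0=(1-t)/2$. The constants below do not depend on $\delta\leqslant\min(\delta_0,1)$.

By (A1) there is $f_\delta$, equal to $f$ on $\{z_1=0\}$, with $\int_D|f_\delta|^2e^{-c\varphi}|s_1|^{2\eta-2}d\mu_\delta\leqslant C$. The holomorphic function $b=(f-f_\delta)/z_1$ therefore satisfies
$$\int_D|b|^2e^{-c\varphi}|z_1|^{2\delta_0}d\lambda_\eta\leqslant C/\delta.$$
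Also $\int_D|f-f_\delta|^2d\lambda\leqslant C/\delta$, so $|b|^2\leqslant C/\delta$ on $D'$ by Cauchy's estimates. Now (\ref{holder}), with $d\nu=|b|^2d\lambda_\eta$, $\zeta=z_1$ and $\kappa=1/2$, gives $\int_{D'}|b|^2e^{-c'\varphi}d\lambda_\eta\leqslant C/\delta$. Since $f=f_\delta+z_1b$ and $|z_1|^2d\mu_\delta\leqslant\delta\,d\lambda$, the lemma follows.
\end{proof}

For $\alpha\in P^q(Z)$ with $q\geqslant1$ and $p=\dim Z-q$, let
$$T_\alpha=(\sqrt{-1})^{p^2}\{\alpha,\alpha\}\wedge\omega^{q-1}/(q-1)!.$$
This is a positive current with $L^1_{\rm loc}$ coefficients, and $\ii\xi\wedge\overline\xi\wedge T_\alpha=|\xi\wedge\alpha|_h^2\,dV_\omega$ for $(1,0)$-forms $\xi$. By (P1) and (P2) it is $\db$-closed, hence closed. By (P3), $\chi T_\alpha$ is closed for every cut-off $\chi$.

\begin{lem}\label{mass}
Let $\sigma$ be a nonzero holomorphic section of a line bundle $M$ on $Z$ with a smooth metric, and let $\psi=\log|\sigma|^2$. Then, for $\delta>0$,
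$$\delta\int_Z\chi\,e^{\delta\psi}|\partial\psi\wedge\alpha|^2_h\,dV_\omega\leqslant\int_Z\chi\,e^{\delta\psi}\,\ii\Theta_M\wedge T_\alpha.$$
\end{lem}

\begin{proof}
Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\tau'(y)=e^{\delta y}\vartheta(y+N)$. Then $\tau(\psi)$ is smooth and $\tau''\geqslant\delta\tau'$. Stokes' formula gives
$$0=\int\chi\,\ii\partial\db\tau(\psi)\wedge T_\alpha=\int\chi\,\tau''(\psi)|\partial\psi\wedge\alpha|_h^2\,dV_\omega-\int\chi\,\tau'(\psi)\,\ii\Theta_M\wedge T_\alpha.$$
Let $N\to\infty$.
\end{proof}

\begin{prop}\label{residue}
Let $u$ be a local tame section of $L|_Z$.\\
(1) If $\alpha$ satisfies (P1), then $\{u_Z,\alpha\}$ is locally integrable.\\
(2) If $\alpha\in P^{q+1}(Z)$, then $\alpha|_{Z'}\in P^q(Z')$ for all $Z'\prec Z$, and as currents on $Z$,
\begin{equation}\label{formula}
\db\{u_Z,\alpha\}=2\pi\ii\sum_{Z'\prec Z}\sg(Z',Z)\,[Z']\wedge\{u_{Z'},\alpha|_{Z'}\}.
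\end{equation}
\end{prop}

\begin{proof}
We use Euclidean norms on $D$.

(1) Take $c\in(1,2)$ as in (\ref{tame}) and $\eta=(c-1)/2$. Then
$$2|f||\alpha|e^{-\varphi}|s|^{-1}\leqslant|f|^2e^{-c\varphi}|s|^{2\eta-2}+|\alpha|^2e^{-(2-c)\varphi}|s|^{-2\eta}.$$
The last term is locally integrable by (P1) and (\ref{holder}) with $\delta=0$, $\kappa=1/2$.

(2) Let $Z'\cap D=\{z_1=0\}$ and $a=|dz_1\wedge\alpha|$. Apply Lemma \ref{mass} to the section $\sigma_j|_Z$ which defines $Z'$. Since $\partial\psi-dz_1/z_1$ is smooth, we obtain, on a neighborhood $D'$ of $0$,
\begin{equation}\label{abound}
\limsup_{\delta\to0}\int_{D'}a^2e^{-\varphi}d\mu_\delta<\infty.
\end{equation}
Let $\varphi_N=\max(\varphi,-N)$, and write $x=(z_1,x')$. In the variable $z_1$, the $\mu_\delta$ are radial probability measures converging to the Dirac mass. Upper semicontinuity and the sub-mean value inequality therefore give, for each $x'$,
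\begin{equation}\label{mean}
\int|\varphi_N(z_1,x')-\varphi_N(0,x')|\,d\mu_\delta(z_1)\longrightarrow0\qquad(\delta\to0).
\end{equation}
Use this in (\ref{abound}) and let $N\to\infty$. We find that $a^2e^{-\varphi}$ is locally integrable on $\{z_1=0\}$. So $\alpha|_{Z'}$ satisfies (P1), and (1) applies on $Z'$.

Next we claim that, for continuous $b$ with compact support in $D'$ and $|b|\leqslant C|f|a$,
\begin{equation}\label{limit}
\int b\,e^{-\varphi}\,\frac{|s_1|^{2\delta}}{s_1}\,d\mu_\delta\longrightarrow\int_{\{z_1=0\}}\frac{b\,e^{-\varphi}}{s_1}\,d\lambda\qquad(\delta\to0).
\end{equation}
With $\varphi_N$ in place of $\varphi$, this follows from (\ref{mean}) by dominated convergence in $x'$. To remove the truncation, take $c'$ from Lemma \ref{slice}, shrinking $D'$ if necessary. Choose $\varepsilon>0$ with $c'':=2+2\varepsilon-c'<1$, and let $\eta=(1-c'')/2$. Then
$$\Big(\int_{D'}\frac{|f|\,a\,e^{-(1+\varepsilon)\varphi}}{|s_1|}d\mu_\delta\Big)^2\leqslant\int_{D'}|f|^2e^{-c'\varphi}|s_1|^{2\eta-2}d\mu_\delta\int_{D'}a^2e^{-c''\varphi}|s_1|^{-2\eta}d\mu_\delta.$$
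As $\delta\to0$, the first factor is bounded by Lemma \ref{slice}. The second is bounded by (\ref{abound}) and (\ref{holder}), with $d\nu=a^2d\mu_\delta$, $\zeta=s_1$ and $\kappa=1/2$. Since $0\leqslant e^{-\varphi}-e^{-\varphi_N}\leqslant e^{-\varepsilon N}e^{-(1+\varepsilon)\varphi}$, the truncation error is $O(e^{-\varepsilon N})$, uniformly for small $\delta$. This proves (\ref{limit}).

By (P2), $\Gamma=\{u_Z,\alpha\}$ is $\db$-closed off $\{s=0\}$. Multiply it by $|s|^{2\delta}\vartheta(\log|s|^2+N)$ and let $N\to\infty$. For small $\delta$, the bound just proved, applied to each variable $z_i$, allows dominated convergence and gives
$$\db\big(|s|^{2\delta}\Gamma\big)=\delta|s|^{2\delta}\sum_i\frac{d\overline z_i}{\overline z_i}\wedge\Gamma.$$
Paired with a test form, the term $i=1$ is an integral as in (\ref{limit}). The residue of $u_Z$ along $Z'$ is $\sg(Z',Z)u_{Z'}$, and $d\overline z_1\wedge dz_1$ is $2\ii$ times the area form. So this term converges to the term of $Z'$ in (\ref{formula}). The other terms are treated in the same way, and (\ref{formula}) follows.

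Finally, $\alpha|_{Z'}$ clearly satisfies (P3). Every local section of $\K_{Z'}$ has the form $u_{Z'}$ with $u\in\K_Z(Z')$. For such $u$, (\ref{formula}) shows that $[Z']\wedge\{u_{Z'},\alpha|_{Z'}\}$ is $\db$-exact, hence $\db$-closed. This is (P2) for $\alpha|_{Z'}$.
\end{proof}

\section{{\bf Proof of Theorem \ref{tech}}}\label{glob}

Fix unions of strata $W\subseteq V$ and put $\Sigma=\Sigma(V,W)$. Theorem \ref{rep} identifies $H^q(Z,\K_Z)$ with $P^q(Z)$, so we may write
$$G^q_{V,W}=\prod_{Z\in\Sigma}H^q(Z,\K_Z)=\prod_{Z\in\Sigma}P^q(Z).$$
Retaining only the components in $\Sigma$, we obtain maps $g:G^q_{V,W}\to G^{q+1}_{V,W}$ and $r:G^{q+1}_{V,W}\to G^q_{V,W}$. These spaces are also graded by the codimension of $Z$, which $g$ lowers and $r$ raises by one.

By (A5), the spaces $E^q_{V,W}=\Gamma(X,\mathcal C^{0,q}\otimes\A_{V,W})$ form a complex computing the cohomology of $\A_{V,W}$, and (\ref{exact}) gives exact sequences of such complexes. For $v\in E^q_{V,W}$ and $x,\alpha\in G^q_{V,W}$ put
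$$[v,\alpha]_\chi=\sum_{Z\in\Sigma}\int_Z\chi\,\{v_Z,\alpha_Z\},\qquad(x,\alpha)_\chi=\sum_{Z\in\Sigma}\int_Z\chi\,\langle x_Z,\alpha_Z\rangle_h\,dV_\omega.$$
We omit $\chi$ from identities which hold for all cut-offs, and $\perp$ means orthogonality for all cut-offs. Note that $(x,x)=0$ implies $x=0$.

Proposition \ref{residue}, a partition of unity and (P3) give
\begin{equation}\label{stokes}
[\db v,\alpha]=\gamma_q\,[v,r\alpha],\qquad\gamma_q=(-1)^{q+1}2\pi\ii,
\end{equation}
for $v\in E^q_{V,W}$ and $\alpha\in G^{q+1}_{V,W}$. Indeed, if $Z\in\Sigma$ and $Z'\prec Z$, then either $Z'\in\Sigma$ or $v_{Z'}=0$. In particular, for closed $v$ and $\alpha\in\ker r$, the number $[v,\alpha]$ depends only on the class of $v$. If $v\in E^q_{Z,\partial Z}$ represents $x\in H^q(Z,\K_Z)$, then $[v,\alpha]=(x,\alpha)$ by Theorem \ref{rep}. Applying (\ref{stokes}) to the sequences defining the maps $g_{Z',Z}$, we get
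\begin{equation}\label{adj}
(gx,\alpha)=\gamma_q\,(x,r\alpha).
\end{equation}
In particular $g^2=0$.

\begin{lem}\label{hodge}
We have $\im g=(\ker r)^\perp$ in $G^{q+1}_{V,W}$ and $\im r=(\ker g)^\perp$ in $G^q_{V,W}$.
\end{lem}

\begin{proof}
Let $\Delta=\gamma_q^{-1}gr$, so that $(\Delta x,x')=(rx,rx')$. It suffices to prove
\begin{equation}\label{dec}
G^{q+1}_{V,W}=\im\Delta\oplus\ker r.
\end{equation}
Indeed, the two summands are orthogonal and $\im\Delta\subseteq\im g\subseteq(\ker r)^\perp$, so (\ref{dec}) gives $\im\Delta=\im g=(\ker r)^\perp$. Then each $x\in G^q_{V,W}$ satisfies $gx=grx'$ for some $x'$. Hence $G^q_{V,W}=\im r+\ker g$, and this sum is orthogonal by (\ref{adj}).

All our constructions can be carried out over Stein open subsets of $Y$. Thus $\Delta$ is an $\mathcal O_Y$-linear endomorphism of the coherent sheaf $\mathcal G=\bigoplus_{Z\in\Sigma}R^{q+1}\rho_*\K_Z$. By Cartan's Theorem B it is enough to prove (\ref{dec}) at each stalk. The sum is direct by orthogonality.

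Let $Y'$ be a Stein neighborhood of $y\in Y$ on which $\mathcal G$ is generated by sections $x_1,\dots,x_N$, and write $\Delta x_i=\sum a_{ij}x_j$ with $a_{ij}\in\mathcal O(Y')$. Fix a cut-off $\chi$ supported over $Y'$ and positive over $y$. The $a_{ij}$ are bounded on its support. So there is $R>0$ such that $\|\Delta^lx\|_\chi\leqslant C_xR^l$ for all $x\in\mathcal G(Y')$ and all $l$. Since $\Delta$ is symmetric, repeated use of the Cauchy--Schwarz inequality gives
$$\|\Delta x\|_\chi\leqslant\|\Delta^{2^l}x\|_\chi^{2^{-l}}\,\|x\|_\chi^{1-2^{-l}}.$$
Letting $l\to\infty$, we get $\|\Delta x\|_\chi\leqslant R\|x\|_\chi$. Thus $0\leqslant\Delta\leqslant R$ on the associated Hilbert space.

By the spectral theorem, $x^{(l)}=(1-\Delta/R)^lx$ is a Cauchy sequence, and $\|rx^{(l)}\|_\chi^2=(\Delta x^{(l)},x^{(l)})_\chi\to0$. The components of $x^{(l)}$ are holomorphic forms. They therefore converge locally uniformly on $\{\chi>0\}$, to a limit $x^{(\infty)}$ with $rx^{(\infty)}=0$. Each $x-x^{(l)}$ is a section of $\im\Delta$, which is a coherent subsheaf of $\bigoplus_Z\rho_*(\Omega_Z^{\dim Z-q-1}\otimes F)$. The sections of such a subsheaf form a closed subspace by (A5). Hence $x-x^{(\infty)}$ is a section of $\im\Delta$ near $y$, and (\ref{dec}) follows.
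\end{proof}

\begin{lem}\label{detect}
Let $q\geqslant1$ and let $v\in E^q_{V,W}$ be closed. Then $v$ is exact if and only if $[v,\alpha]=0$ for all $\alpha\in G^q_{V,W}$ with $r\alpha=0$.
\end{lem}

\begin{proof}
Necessity is (\ref{stokes}). For sufficiency, let $V^k$ be the union of $W$ and of the strata in $V$ of codimension at least $k$ in $X$. Then $V^0=V$, and $V^k=W$ for large $k$. It suffices to show that a form $v\in E^q_{V,V^{k+1}}$ satisfying the hypothesis is cohomologous to a form in $E^q_{V,V^k}$. By (\ref{stokes}) the new form again satisfies the hypothesis, and $E^q_{V,V^0}=0$.

By Lemma \ref{local}(2), the class of $v$ in $H^q(\A_{V^k,V^{k+1}})$ is an element $x\in G^q_{V,W}$ of pure codimension $k$. For $\alpha$ of pure codimension $k$ we have $(x,\alpha)=[v,\alpha]$. Since $\ker r$ is graded, $x\perp\ker r$. Lemma \ref{hodge} gives $x=gx'$, with $x'$ of pure codimension $k+1$.

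Lift a representative of $x'$ to $v'\in E^{q-1}_{V,V^{k+2}}$. Then $\db v'\in E^q_{V,V^{k+1}}$. For every $\alpha$ of pure codimension $k$,
$$[\db v',\alpha]=\gamma_{q-1}[v',r\alpha]=\gamma_{q-1}(x',r\alpha)=(x,\alpha).$$
So $v-\db v'$ has class zero in $H^q(\A_{V^k,V^{k+1}})$. After subtracting one more exact form, it lies in $E^q_{V,V^k}$.
\end{proof}

Theorem \ref{tech} is the case $V=X$, $W'=\emptyset$ of the following statement.

\begin{prop}\label{triple}
Let $W'\subseteq W\subseteq V$, and let $v\in E^q_{W,W'}$ be closed. Its class lifts to $H^q(\A_{V,W'})$ if and only if $[v,r\alpha]=0$ for every $\alpha\in G^{q+1}_{V,W'}$ such that $r\alpha$ has no components in $\Sigma(V,W)$.
\end{prop}

\begin{proof}
Lift $v$ to $\tilde v\in E^q_{V,W'}$. The class of $v$ lifts exactly when $\db\tilde v$ is exact in $E^\bullet_{V,W}$. Let $\alpha'$ be the projection of $\alpha$ to $G^{q+1}_{V,W}$. The condition on $\alpha$ says that $r\alpha'=0$ in $G^q_{V,W}$, and every such $\alpha'$ occurs. By (\ref{stokes}),
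$$[\db\tilde v,\alpha']=[\db\tilde v,\alpha]=\gamma_q[\tilde v,r\alpha]=\gamma_q[v,r\alpha].$$
Now apply Lemma \ref{detect}.
\end{proof}

\section{{\bf Proofs of Theorem \ref{main} and its corollaries}}\label{app}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Regard $G^q_W$ as a subspace of $G^q_X$ by extension by zero, and write $g_W,r_W$ for the maps of $G^\bullet_W$. Put
$$\mathcal N=G^q_W\cap r(G^{q+1}_X).$$
We show that each of the two surjectivity statements is equivalent to $\mathcal N\perp\ker g_W$.

The map $H^q(G_X^\bullet)\to H^q(G_W^\bullet)$ is surjective exactly when $gx\in g(G^q_{X,W})$ for every $x\in\ker g_W$. By Lemma \ref{hodge} for the pair $(X,W)$, this means that $(gx,\alpha)=0$ whenever $r\alpha\in G^q_W$. By (\ref{adj}), it is equivalent to $\mathcal N\perp\ker g_W$.

Suppose that $\mathcal N\perp\ker g_W$. Then $\mathcal N\subseteq\im r_W$ by Lemma \ref{hodge}. By (\ref{stokes}), $[v,\beta]=0$ for all closed $v\in E^q_{W,\emptyset}$ and all $\beta\in\mathcal N$. Theorem \ref{tech} shows that (\ref{res}) is surjective.

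Conversely, suppose that (\ref{res}) is surjective. The spaces $\mathcal N$ and $\ker g_W$ are graded, so consider $\beta\in\mathcal N$ and $x\in\ker g_W$, both of pure codimension $k$. Let $W^k$ be the union of the strata in $W$ of codimension at least $k$, so that $x\in H^q(\A_{W^k,W^{k+1}})$. By (\ref{adj}), $x\perp\im r_W$. Proposition \ref{triple}, applied to $W^{k+1}\subseteq W^k\subseteq W$, therefore lifts $x$ to the class of a closed form $v\in E^q_{W,W^{k+1}}$. By assumption the class of $v$ in $H^q(W,\A_W)$ extends to $X$. Theorem \ref{tech} gives $(x,\beta)=[v,\beta]=0$.

If $X$ is compact, take $\chi=1$. The spaces $G^q_{V,W}$ are finite-dimensional, so we can define $\Pi:E^q_{V,W}\to G^q_{V,W}$ by $(\Pi v,\alpha)=[v,\alpha]$. By (\ref{stokes}) and (\ref{adj}), $\Pi$ is a morphism of complexes, compatible with the maps induced by (\ref{exact}). It is a quasi-isomorphism on each graded piece of the filtration by codimension, hence a quasi-isomorphism. This identifies the two maps in (a).

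(b) Under the first hypothesis, extension by zero takes cocycles of $G^q_W$ to cocycles of $G^q_X$, and (a) applies. Conversely, suppose that (\ref{res}) is surjective for the union $W$ of all strata of codimension at least $k$. Every $x\in G^q_W$ of pure codimension $k$ is a cocycle there, so it lifts to a cocycle $x+x'$ of $G_X^q$, with $x'$ in codimension less than $k$. The part of $g(x+x')$ of codimension $k-1$ is $gx$, so $gx=0$.
\end{proof}

\begin{lem}\label{vanish}
Let $Z'\prec Z$. Let $M$ be a line bundle on $Z$ with a smooth metric and a section vanishing to order exactly one along $Z'$. Then $g_{Z',Z}=0$ in all degrees, provided that either
\begin{itemize}
\item[(1)] $\int_Z\chi\,\ii\Theta_M\wedge T_\alpha\leqslant0$ for all cut-offs $\chi$ and all $\alpha\in P^q(Z)$, $q\geqslant1$; or
\item[(2)] locally on $Z$, $\ii\Theta_h\geqslant c\,\ii\Theta_M\otimes\mathrm{id}_F$ for some $c>0$.
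\end{itemize}
\end{lem}

\begin{proof}
(1) By (\ref{adj}) we have to show that $\alpha|_{Z'}=0$. Otherwise $|\partial\psi\wedge\alpha|_h^2\geqslant C^{-1}|z_1|^{-2}$ near a general point of $Z'=\{z_1=0\}$. Choose $\chi$ positive at that point. As $\delta\to0$, the left side in Lemma \ref{mass} stays above a positive constant, while the right side has a nonpositive limit. This is a contradiction.

(2) We first show that $\Theta_h\wedge\alpha=0$. In case (I) this follows by applying $\db$ to $D'_h\alpha=0$. In case (II), we have $e^{-\varphi}\in L^3_{\rm loc}$ off the zero set of $\I(3\varphi|_Z)$, and $d\varphi\in L^{3/2}_{\rm loc}$ because $\varphi$ is quasi-psh. So $de^{-\varphi}=-e^{-\varphi}d\varphi$ off that set, and (P2) gives $D'_{h_0}\alpha=\partial\varphi\wedge\alpha$ almost everywhere. Both sides are locally integrable, so this holds as an identity of currents on $Z$. Applying $\db$ gives $\Theta_h\wedge\alpha=0$.

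Now $B=\ii\Theta_h-c\,\ii\Theta_M\otimes\mathrm{id}_F$ is Nakano semipositive, so
$$(\sqrt{-1})^{p^2}\{B\wedge\alpha,\alpha\}_{h_0}\wedge\omega^{q-1}\geqslant0.$$
It follows that $\ii\Theta_M\wedge T_\alpha\leqslant0$ almost everywhere, and (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curv}]
(a) Let $Z'\prec Z$ with $Z'\subseteq W$ and $Z\not\subseteq W$, and write $J_{Z'}=J_Z\cup\{j\}$. Choose $A\in\mathcal W$ containing $Z'$. If $j\notin J_A$, then $J_A\subseteq J_Z$. As $Z$ is connected and meets $A$, this forces $Z\subseteq A$, which is false. Hence $j\in J(\mathcal W)$. Lemma \ref{vanish}(2) with $M=S_j|_Z$ gives $g_{Z',Z}=0$, and Theorem \ref{main}(b) applies.

(b) The image of $\rho_*(L\otimes\I(h))\to\rho_*(L|_W)$ is coherent. By Theorem B, it suffices to extend the given section over a neighborhood of each $y\in Y$, so we may shrink $Y$ freely.

Let $U\supseteq W$ be the Zariski open set where the $S_j$ are smooth and transversal. By Hironaka's theorem there is a projective modification $\varpi:X'\to X$, biholomorphic over $U$, such that the closures $S_j'$ of $\varpi^{-1}(S_j\cap U)$ are smooth and transversal.

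A stratum of $X'$ which meets $W$ contains a stratum lying in $W$. So any stratum on which $\varphi\circ\varpi\equiv-\infty$ is disjoint from $W$. Blow up such a stratum and take strict transforms, or delete it if it is a divisor. This removes the strata contained in it and creates no new ones. After finitely many steps, and after shrinking $Y$, no such stratum remains and $X'$ is K\"ahler.

The argument of (a) now applies on $X'$, with $M=\varpi^*S_j|_Z$. It gives a tame extension $u'$ on $X'$. The section $\varpi^*(\sigma_1\cdots\sigma_m)$ vanishes on $\sum S_j'$. So its product with $u'$ is a holomorphic top form with values in $\varpi^*(S\otimes F)$, locally square integrable for $\varpi^*h$ by (\ref{tame}) with $\delta=1$. This form descends to the required section of $L\otimes\I(h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{num}]
We verify Lemma \ref{vanish}(1) for $M=\mathcal O_Z(Z')$ and $\chi=1$. Since $\I(h|_Z)$ is trivial, (P2) gives
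$$\int_Z\{\Theta_{h_0}\wedge\alpha\wedge\omega^{q-1},\alpha\}=\int_Z\{\db(D'_{h_0}\alpha\wedge\omega^{q-1}),\alpha\}=0.$$
Thus $\int_Z\ii\Theta_{h_0}\wedge T_\alpha=0$. It remains to prove that $\int_ZB\wedge T_\alpha\geqslant0$ for $B=\ii\Theta_{h_0}-c\,\ii\Theta_M$.

By (\ref{psef}) and (A4), for each $\varepsilon>0$ there is a function $\psi$ with analytic singularities, smooth off its poles, such that $B+\ii\partial\db\psi\geqslant-\varepsilon\omega$. For $\tau'(y)=\vartheta(y+N)$ we get
$$0=\int_Z\ii\partial\db\tau(\psi)\wedge T_\alpha\geqslant-\int_Z\tau'(\psi)(B+\varepsilon\omega)\wedge T_\alpha.$$
Let $N\to\infty$ and then $\varepsilon\to0$. Theorem \ref{main}(b) now gives the surjectivity.

For the converse, write $F=\phi^*\mathcal O(1)$ with $\phi:X\to\mathbf P^N$, use the Fubini--Study metric, and let $p=\dim\phi(Z)$. If $\dim\phi(Z')<p$, then a power of $F|_Z$ has a nonzero section vanishing on $Z'$, which gives (\ref{psef}). Otherwise $\phi(Z')=\phi(Z)$. For large $l$, choose $\beta\in H^0(\mathbf P^N,\Omega^p(l))$ with nonzero restriction to the regular part of $\phi(Z)$. The form $\alpha=\phi^*\beta|_Z$ satisfies $D'\alpha=0$ for degree reasons, and $\alpha|_{Z'}\neq0$. By (\ref{adj}), $g_{Z',Z}\neq0$ for $F^{\otimes l}$. This contradicts Theorem \ref{main}(b).
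\end{proof}

\appendix
\section{{\bf The $\db$-equation and parallel forms}}

We use the following known results.
\begin{itemize}
\item[(A1)] \cite[Theorem 2.2]{gz1} Let $\phi$ be psh on the unit polydisc $D$, and let $0<\delta\leqslant1$. Every holomorphic function $f$ on $\{z_1=0\}$ with $\int|f|^2e^{-\phi}d\lambda<\infty$ has a holomorphic extension $\tilde f$ with $\int_D|\tilde f|^2e^{-\phi}d\mu_\delta\leqslant\int_{\{z_1=0\}}|f|^2e^{-\phi}d\lambda$.
\item[(A2)] \cite{dem82} Let $\Psi$ be psh on a pseudoconvex domain, with $\ii\partial\db\Psi\geqslant\Theta$ for a smooth positive form $\Theta$. For every $\db$-closed $(0,1)$-form $b$ with $\int|b|^2_\Theta e^{-\Psi}d\lambda<\infty$, there is $v$ with $\db v=b$ and $\int|v|^2e^{-\Psi}d\lambda\leqslant\int|b|_\Theta^2e^{-\Psi}d\lambda$.
\item[(A3)] \cite{gz2} For psh $\varphi$, $\I(\varphi)=\bigcup_{c>1}\I(c\varphi)$.
\item[(A4)] \cite{dem92,dps} Let $\varphi$ be quasi-psh with $\ii\partial\db\varphi\geqslant B$ for a smooth form $B$. On a relatively compact open set, $\varphi$ is the decreasing limit of quasi-psh functions $\varphi_\nu$ with analytic singularities, smooth off their polar sets $A_\nu$, with $\ii\partial\db\varphi_\nu\geqslant B-\varepsilon_\nu\omega$ and $\varepsilon_\nu\to0$.
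\item[(A5)] For a coherent sheaf $\mathcal F$, the complex $\mathcal C^{0,\bullet}\otimes_{\mathcal O}\mathcal F$ of smooth forms is a fine resolution, exact in $\mathcal F$ \cite[Chapter VII]{bs}. The isomorphism $H^q(X,\mathcal F)\simeq\Gamma(Y,R^q\rho_*\mathcal F)$ is topological \cite[Lemma II.1]{pri}, and sections of a coherent subsheaf form a closed subspace. The complex of $L^2_{\rm loc}$ forms computes the cohomology of $\K_Z$, and over a holomorphically convex open set its differential has closed range \cite[Section 2]{mat}.
\end{itemize}

The next theorem is known in substance, as explained in the introduction. We include a proof because we need the precise condition (P2). For a $(p,0)$-form $\alpha$ on $Z$, with $p=\dim Z-q$, put
$$\ell_\omega\alpha=(\sqrt{-1})^{p^2}\omega^q\wedge\alpha/q!.$$
Then $\ell_\omega$ is a pointwise isometry onto the $(\dim Z,q)$-forms, and $\{\ell_\omega\alpha,\beta\}=\langle\alpha,\beta\rangle_h\,dV_\omega$.

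\begin{thm}\label{rep}
The map $\ell_\omega$ induces an isomorphism $P^q(Z)\simeq H^q(Z,\K_Z)$. The same holds over every Stein open subset of $Y$, and the isomorphisms are $\mathcal O_Y$-linear.
\end{thm}

\begin{proof}
The case $q=0$ is trivial, so let $q\geqslant1$. By (P3), parallel forms define a sheaf of $\mathcal O_Y$-modules. We show that $\ell_\omega$ maps it isomorphically onto $R^q\rho_*\K_Z$. If $\ell_\omega\alpha=\db v$, with $v$ a section of $\mathcal C^{0,q-1}\otimes\K_Z$, then $\int\chi|\alpha|_h^2\,dV_\omega=\int\chi\{\db v,\alpha\}=0$ by (P2) and (P3). This proves injectivity.

For surjectivity at $y\in Y$, choose a local embedding $(t_1,\dots,t_N)$ of $Y$ centred at $y$. Put $f_i=t_i\circ\rho$ and $\Phi=\sum|f_i|^2$. After rescaling, $\Omega=Z\cap\{\Phi<1\}$ is relatively compact and holomorphically convex, and the given germ is represented by a closed form which is square integrable on $\Omega$ for $\omega$ and $he^{-\Phi}$. Let $v$ be its component orthogonal to the range of $\db$. By (A5), $v$ represents the same class.

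In case (II), take $\varphi_\nu$ and $A_\nu$ from (A4), with $B=-\ii\Theta_{h_0}$. In case (I), take $\varphi_\nu=0$ and $A_\nu=\emptyset$. By \cite[Th\'eor\`eme 1.5]{dem82}, $\Omega\setminus A_\nu$ has a complete K\"ahler metric $\omega_\nu$. Let $\|\cdot\|'$ be the norm defined by $\omega'=\omega+t\omega_\nu$, $t>0$, and $h_0e^{-\varphi_\nu-\Phi}$. Since $v$ has top holomorphic degree, $\|v\|'\leqslant\|v\|$.

Let $a$ minimize $\|v-\db a\|'^2+\|a\|'^2$, and put $w=v-\db a=\ell_{\omega'}\alpha$. Then
$$\db w=0,\qquad\db^*w=a,\qquad\|w\|'^2+\|a\|'^2\leqslant\|v\|^2.$$
The curvature is at least $\ii\partial\db\Phi-\varepsilon_\nu\omega'$. As $\omega'$ is complete, the Bochner--Kodaira--Nakano identity gives
$$\|\db\alpha\|'^2+\sum\|df_i\wedge\alpha\|'^2\leqslant\|a\|'^2+q\varepsilon_\nu\|w\|'^2.$$
Combining the two inequalities, we get
$$\|w\|'^2+\tfrac12\Big(\|a\|'^2+\|\db\alpha\|'^2+\sum\|df_i\wedge\alpha\|'^2\Big)\leqslant(1+q\varepsilon_\nu)\|v\|^2.$$
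Take weak limits on compact subsets of $\Omega\setminus A_\nu$ as $t\to0$. The inequality persists with $\omega$ in place of $\omega'$. All the limit forms are square integrable, so the $\db$-equations relating them extend across $A_\nu$ \cite[Lemme 6.9]{dem82}. Now take weak limits as $\nu\to\infty$ and use monotone convergence of the weights. We obtain $a$ and $\alpha$ with $\ell_\omega\alpha=v-\db a$ and
$$\|v-\db a\|^2+\tfrac12\Big(\|a\|^2+\|\db\alpha\|^2+\sum\|df_i\wedge\alpha\|^2\Big)\leqslant\|v\|^2.$$
Since $v\perp\db a$, this forces $a=0$, $\db\alpha=0$ and $df_i\wedge\alpha=0$. So $v=\ell_\omega\alpha$, where $\alpha$ is holomorphic and satisfies (P1) and (P3).

Finally, $v$ is orthogonal to $\db(\theta\wedge u)$ for every local section $u$ of $\K_Z$ and every test form $\theta$. This says that $\db(e^{-\Phi}\{u,\alpha\})=0$. As $\partial\Phi\wedge\alpha=0$, condition (P2) follows.
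\end{proof}

\end{document}
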